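\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{mainthm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{hypV}{Hypothesis V}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\den}{\operatorname{den}}
\newcommand{\Pyr}{\mathrm{Pyr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\title{On power values of pyramidal numbers of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Pyr_m(x)=\frac16x(x+1)((m-2)x+5-m)$. Dujella, Gy\H{o}ry, Michaud-Jacobs and Pint\'er solved the equation $\Pyr_m(x)=y^n$, with $y>1$ and $n\ge3$, for $m\le50$. We prove unconditionally that it has $O(M^{13/14})$ solutions with $m\le M$, with no restriction on the size of $x$, $y$ or $n$. It therefore has no solution for almost all $m$. From one case of Vojta's conjecture, we also deduce that the number of solutions is asymptotic to an explicit multiple of $M^{1/3}$. The main new tool is a gap principle between large solutions belonging to different values of $m$.
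\end{abstract}

\section{Introduction}

The pyramidal numbers of order $m\ge3$ are the values at positive integers $x$ of
\[ \Pyr_m(x)=\frac16x(x+1)((m-2)x+5-m)=\binom{x+1}2+(m-2)\binom{x+1}3. \]
The squares among them were determined in \cite{DGP} for $m\le100$, $m\ne5$. We are concerned with higher powers. By a \emph{solution} we mean a quadruple $(m,x,y,n)$ of positive integers with
\begin{equation}\label{maineq} \Pyr_m(x)=y^n,\qquad m\ge3,\quad y>1,\quad n\ge3. \end{equation}
Dujella, Gy\H{o}ry, Michaud-Jacobs and Pint\'er \cite[Theorem~1]{DGMP} showed that exactly seven solutions have $m\le50$. Their proof requires a separate computation for each $m$, and we know of no earlier result that settles \eqref{maineq} for infinitely many $m$. We settle it for almost all $m$. Let $N(M)$ be the number of solutions with $m\le M$, and let $N_n(M)$ count those with exponent $n$.

\begin{mainthm}\label{thm1}
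We have $N(M)\ll M^{13/14}$, and $N_3(M)\ll_\eps M^{8/9+\eps}$. In particular, for all but $O(M^{13/14})$ orders $m\le M$, no pyramidal number of order $m$ other than $1$ is a cube or a higher power.
\end{mainthm}

Squares must be excluded here, since $\Pyr_{3k+2}(2k-2)=((k-1)(2k-1))^2$. Also, $\Pyr_m(2)=m+1$, so at least $M^{1/3}-1$ orders $m\le M$ do admit a solution. We are not able to reach the exponent $1/3$ by the methods used for Theorem~\ref{thm1}. We do reach it, with an asymptotic formula, using the following inequality.

\begin{hypV}
For each $\eps>0$ there is a non-zero $F_\eps\in\Z[X,W]$ such that all positive integers $x,w$ with $F_\eps(x,w)\ne0$ satisfy
\[ x\gcd(x-1,w-3)\ll_\eps (xw)^\eps\rad\big(x(x+1)w\big). \]
\end{hypV}

This follows from Vojta's conjecture with truncated counting functions \cite[Conjecture~2.3]{Vojta}, for rational points on the blow-up of $\mathbb P^1\times\mathbb P^1$ at $(1,3)$. The boundary divisor consists of the five lines $x=0,-1,\infty$ and $w=0,\infty$. The log canonical class is then a fibre of $x$ plus the exceptional curve, whose height is at least $\log\gcd(x-1,w-3)+O(1)$, as in \cite{Silverman}. Proofs of the $abc$ conjecture \cite{OpenAI}, and of Vojta's conjecture (see the report in \cite{Report}), were announced in December 2026. We have not checked them, and so we keep the inequality as a hypothesis. Theorem~\ref{thm1} uses neither conjecture.

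Let $\delta_n(x)$ be the density of the integers $y$ with $y^n\equiv\binom{x+1}2 \pmod{\binom{x+1}3}$, and put
\[ \mathfrak S_n=\sum_{x\ge2}\delta_n(x)\binom{x+1}3^{1/n}. \]
We shall see that this series converges for $n\ge3$. Its first term is $1$.

\begin{mainthm}\label{thm2}
Assume Hypothesis V. Then $N_n(M)\sim\mathfrak S_nM^{1/n}$ for each $n\ge4$, and
\[ N(M)\sim N_3(M)\sim\Big(\mathfrak S_3+(4/3)^{1/3}+6^{-1/3}\Big)M^{1/3}. \]
\end{mainthm}

The two extra terms come from three polynomial identities, which include the solutions $(26,2,3,3)$ and $(50,15,30,3)$ of \cite{DGMP}.

The difficulty in Theorem~\ref{thm1} is that linear forms in logarithms only bound $x$ by an exponential function of a power of $m$. We therefore compare solutions for neighbouring values of $m$. When $x$ is at most a power of $m$, we use a variant of the determinant method of Bombieri and Pila \cite{BP}, Huxley \cite{Huxley} and Heath-Brown \cite{HB2}. For larger $x$ we construct, in the manner of Thue and Siegel, auxiliary functions with zeros of high order, and compare them by means of a Wronskian. A fixed finite number of large solutions, of comparable logarithmic size and with nearby $m$, then gives a contradiction.

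The paper is organised as follows. Section 2 treats small $y$ and polynomial solutions. In Section 3 we pass to binomial Thue equations, bound $n$ and $x$, and sort the solutions into families. Sections 4 and 5 deal with medium and large $x$ and prove Theorem~\ref{thm1}. Section 6 proves Theorem~\ref{thm2}.

\section{The case of small $y$ and the polynomial case}

By \cite{DGMP} we may assume that $m\ge6$. Throughout, $M$ is large and $\eps>0$ is small. We write
\[ a=m-2,\qquad b=m-5,\qquad c=a+b=2b+3, \]
\[ w=ax-b=a(x-1)+3=a(x+1)-c, \]
so that \eqref{maineq} becomes
\begin{equation}\label{eq2} x(x+1)w=6y^n. \end{equation}
Every solution has $x\ge2$ and $y^n\le mx^3$.

\begin{lemma}\label{small}
There are $O_{C,\eps}(YM^\eps)$ solutions with $m\le M$, $x\le M^C$ and $y\le Y$.
\end{lemma}

\begin{proof}
We have $2^n\le y^n\le M^{3C+1}$, so $n\ll_C\log M$. Given $y$ and $n$, the integer $x$ divides $6y^n$, and then $m$ is determined.
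\end{proof}

\begin{lemma}\label{poly}
Let $n\ge3$, and let $m,x,y\in\C[\tau]$ satisfy \eqref{eq2}, with $m$ non-constant and $x\notin\{0,\pm1\}$.
\begin{enumerate}
\item[(i)] If $x$ is constant then $n\mid\deg m$. Otherwise $\deg m\ge2n-3$.
\item[(ii)] If $x$ is non-constant and $n=\deg m=3$, then either $9x\in\{3b-2b^2,-4b^2\}$, or
\begin{equation}\label{three} w=\tfrac34x^2(x+1)^2,\qquad w=\tfrac34(x+1)^2,\qquad\text{or}\qquad w=3x^2. \end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Put $d=\deg x$. Then $n\deg y=3d+\deg m$, which settles the case $d=0$. For $d\ge1$ we use the Mason--Stothers argument. The polynomial $x(x+1)$ has at least $2d-\deg x'=d+1$ distinct zeros, and each is a zero of $y$. Hence $\deg m\ge(n-3)d+n$, proving (i).

In (ii) we have $\deg y=d+1$. So $y$ is squarefree and has the same zeros as $x(x+1)$. Writing $\doteq$ for equality up to a non-zero constant, we get $x'\doteq x(x+1)/y$. Grouping zeros by multiplicity gives
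\[ x=f_1f_2^2f_3^3,\qquad x+1=g_1g_2^2g_3^3,\qquad w\doteq f_1^2f_2\,g_1^2g_2, \]
with $f_1f_2\mid b$ and $g_1g_2\mid c$. The zeros $\rho$ of $x-1$ are simple, and satisfy $w(\rho)=3$ and $y(\rho)^3=1$. In particular, it suffices to prove \eqref{three} up to a constant. If $d=1$ then $w\doteq x^2(x+1)^2$.

Let $d\ge2$. The residue of $1/(x-1)$ at $\rho$ is a fixed multiple of $y(\rho)$. Thus $\sum y(\rho)=0$, which forces $3\mid d$. The residues of $\tau/(x-1)$ now give $\sum\rho\,y(\rho)=0$. If $d=3$, this says that the $\rho$ form an equilateral triangle, so $x'$ has a double zero. Then one of $x$, $x+1$ is a cube and the other is squarefree, and $w\doteq(x+1)^2$ or $w\doteq x^2$.

Let $d\ge6$. The degrees of $f_1^2f_2$ and $g_1^2g_2$ are multiples of $3$ with sum $d+3$. Each is at most $6$, with equality only if $f_1\doteq b$, respectively $g_1\doteq c$. So $d=6$ or $9$.

If $d=9$, then $x=bf^3$ and $x+1=cg^3$ with $f,g$ coprime quadratics. From $b(2g^3-f^3)=1-3g^3$ we get $\deg(2g^3-f^3)=3$. This is impossible, since two of the three factors $2^{1/3}g-\omega f$, $\omega^3=1$, have degree $2$.

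If $d=6$, the two degrees are $6$ and $3$ in some order. In the first case $x=bf^3$ with $f$ linear, and $b^2$ divides $w=b(bf^3+3f^3-1)$. So $3f^3-1\doteq b$, and $x=b/3+\lambda b^2$ with $\lambda$ constant. At a zero of $g_1g_2$ we have $x=-1$ and $b=-3/2$, whence $\lambda=-2/9$. In the second case $x+1=cg^3$ with $g$ linear, and $c^2$ divides $2w=c(cg^3+3g^3-2)$. So $x+1=2c/3+\lambda c^2$. At a zero of $f_1f_2$ we have $x=0$ and $c=3$, whence $\lambda=-1/9$ and $9x=-4b^2$.
\end{proof}

\section{Binomial Thue equations and families of solutions}

The factorisation below, and its use to bound $n$, follow \cite[Proposition~3.1]{DGMP}.

\begin{lemma}\label{descent}
For every solution there are positive integers $A_i,B_i,y_i$ with
\[ x=\frac{A_1}{A_2}y_1^n,\qquad x+1=\frac{B_1}{B_2}y_2^n,\qquad A_1A_2\mid6b,\qquad B_1B_2\mid6c. \]
\end{lemma}

\begin{proof}
Let $q\mid x$ be prime. Then $\ord_qx+\ord_qw\equiv\ord_q6\pmod n$, and $\gcd(x,w)\mid b$. Put $e_q=\ord_qx$ if $\ord_qx\le\ord_qb$, and $e_q=\ord_q6-\ord_qw$ otherwise. In both cases $|e_q|\le\ord_q(6b)$, and $\ord_qx-e_q$ is a non-negative multiple of $n$. Take $A_1/A_2=\prod q^{e_q}$ in lowest terms. The same argument applies to $x+1$, as $\gcd(x+1,w)\mid c$.
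\end{proof}

\begin{proposition}\label{bounds}
Every solution with $m\le M$ has $n\ll(\log M)^2$ and $\log\log 3x\ll(\log M)^6$. Each $m\le M$ occurs in $O_\eps(M^\eps)$ solutions.
\end{proposition}

\begin{proof}
If $x\le M^3$ then $n\ll\log M$. Otherwise put $\gamma=A_2B_1/(A_1B_2)$ and $\beta=y_2/y_1$, so that $\gamma\beta^n-1=1/x$. With $\mathrm h$ the logarithmic height, $\mathrm h(\gamma)\le\log(72M^2)<\log x$. Hence $\beta\ne1$ and $n\,\mathrm h(\beta)\le3\log x$. Matveev's bound \cite[Corollary~2.3]{Matveev} gives
\[ \log x=-\log|\gamma\beta^n-1|\ll(1+\mathrm h(\gamma))\,\mathrm h(\beta)\log n. \]
So $n/\log n\ll\log M$, and the first claim follows.

The cubic $X(X+1)(aX-b)$ has distinct roots and coefficients of absolute value at most $M$. For such a cubic, \cite[Theorem~2.1]{BEG} bounds the solutions of \eqref{eq2} by $\log x\le18^{378n^3}M^{216n^2}$. This gives the second claim.

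Given $m$, there are $O_\eps(M^\eps)$ choices for $n,A_i,B_i$. These determine the $n$th power free parts $A$ and $B$ of $x$ and $x+1$. By Bennett \cite[Theorem~1.1]{Bennett}, the equation $BY^n-AX^n=1$ has at most one solution in positive integers.
\end{proof}

From now until the end of Section 5 we take $M/2<m\le M$. Put
\[ \Phi(\xi,\eta)=(1+\xi)(1-\xi+3\eta),\qquad\text{so that}\qquad y^n=\frac{ax^3}6\,\Phi\Big(\frac1x,\frac1{ax}\Big). \]
A \emph{family} consists of an exponent $3\le n\ll(\log M)^2$, a number $U$ with $M^{1/3}/2\le U\le6M$, and functions
\[ a(z)=rz/6+3,\qquad R(z)=\kappa z^{3e}a(z). \]
Here $r\le6M$ is a positive integer, $e\in\{0,\pm1\}$, and $\kappa$ is a positive rational with $\mathrm h(\kappa)\ll\log M$. The implied constants are absolute. A solution with exponent $n$ \emph{belongs} to the family if $a=a(u)$ for an integer $u\in[U,2U)$, and
\begin{equation}\label{zeta} R(u)\,\Phi\Big(\frac1x,\frac1{ax}\Big)=\zeta^n\qquad\text{for some }\zeta\in\Q_{>0}. \end{equation}
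We then call $(u,x)$ a \emph{member} of the family.

\begin{lemma}\label{families}
The solutions with $n=3$ are covered by $O(1)$ families. For each $n\ge4$, the solutions are covered by families in which $U$ is a power of $2$, with $O_\eps(M^{1+\eps}/U)$ families for each $U$.
\end{lemma}

\begin{proof}
If $n=3$, take $u=b$, $r=6$, $e=0$, $\kappa=1/6$ and $\zeta=y/x$. If $n\ge4$, write $6b=A_0A_1A_2$ using Lemma~\ref{descent}, and take $\zeta=y/y_1^3$. Then $\zeta^n=(A_1/A_2)^3a\Phi/6$. Let $u$ be the largest of $A_0,A_1,A_2$, and let $e=0,1,-1$ respectively. We have $u\ge M^{1/3}$. The other two factors have product $r\le6M/U$, and together with $e$ they determine $\kappa=(A_1/A_2)^3/(6u^{3e})$.
\end{proof}

For a given family we set $D=\min(n,4)$ and $L=\log U$. The function $R^{1/n}$ is holomorphic on $\operatorname{Re}z>0$, and $\Phi^{1/n}$ is holomorphic on $|\xi|,|\eta|\le1/8$. We take the branches that are positive at real points. If $u_0\in[U,2U]$ and $z=u_0(1+t)$ with $|t|\le1/2$, then
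\begin{equation}\label{sizes} |z|\le3U,\qquad |a(z)|\ge3,\qquad |R(z)|\le M^{O(1)}. \end{equation}
The left side of \eqref{zeta} equals $\kappa u^{3e}(x+1)w/x^2$, so the denominator of $\zeta$ satisfies
\begin{equation}\label{den} \den(\zeta)^n\le M^{O(1)}x^2. \end{equation}
The constants in \eqref{sizes} and \eqref{den} are absolute.

\section{The Auxiliary Curve Method}

We use the box principle in the following form.

\begin{lemma}\label{box}
Let $E_j>0$ be finitely many numbers. Let $\Lambda_\iota$ be real linear forms with $|\Lambda_\iota(\alpha)|\le\Gamma_\iota$ on the box $|\alpha_j|\le E_j$, where only finitely many $\Gamma_\iota$ exceed $1$. If
\[ \sum_j\log E_j>\sum_{\Gamma_\iota>1}\log(3\Gamma_\iota), \]
then the box contains a non-zero integer vector $\alpha$ with $|\Lambda_\iota(\alpha)|\le1$ for all $\iota$.
\end{lemma}

\begin{proof}
More than $\prod E_j$ integer vectors have $0\le\alpha_j\le E_j$. If $\Gamma_\iota>1$, cut $[-\Gamma_\iota,\Gamma_\iota]$ into at most $3\Gamma_\iota$ intervals of length at most $1$. Two of the vectors give values in the same intervals, and we take their difference.
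\end{proof}

To estimate the two sums, we write $t_+=\max(t,0)$ and note that for $T,\ell>0$,
\begin{equation}\label{sum} \frac{T^2}{2\ell}\le\sum_{i\ge0}(T-i\ell)_+\le\frac{(T+\ell)^2}{2\ell}. \end{equation}

\begin{lemma}\label{curve}
Consider a family with $n\le C$, and an interval $I\subset[U,3U]$ of length $K\ge1$. Let $F\in\Z[z,Z]$ be non-zero, of degree at most $C$, with coefficients bounded by $M^C$. Then $O_{C,\eps}(K^{1/2}M^\eps)$ values $u\in I$ occur in members with $x\le M^C$ and $F(u,x)=0$.
\end{lemma}

\begin{proof}
We recall a theorem of Heath-Brown \cite[Theorem~15]{HB1}. An absolutely irreducible polynomial in $\Z[z,Z]$ of bounded degree has
\[ O_\eps\big(T^\eps\exp(\log P_1\log P_2/\log T)\big) \]
integer zeros with $|z|\le P_1$, $|Z|\le P_2$, where $T$ is the maximum of $P_1^iP_2^j$ over its monomials $z^iZ^j$. A polynomial that is irreducible over $\Q$ but not over $\C$ has $O(1)$ rational zeros, by B\'ezout's theorem. After translating $z$, we deduce that an irreducible polynomial of degree at least $2$ in $Z$ has $O(K^{1/2}M^\eps)$ integer zeros with $z\in I$ and $|Z|\le M^{C+1}$, since then $T\ge P_2^2$.

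The factors of $F$ have coefficients of size $M^{O_C(1)}$, so we may assume $F$ is irreducible. The case $\deg_ZF=0$ is trivial, so only $F=g(z)Z-f(z)$ remains. If $g$ is non-constant, then $g(u)$ divides the resultant of $f$ and $g$, a non-zero integer of size $M^{O_C(1)}$. This leaves $O(M^\eps)$ values of $u$.

If $g$ is constant, then $x$ is a polynomial in $u$, which we may assume is not $0$ or $\pm1$. Equation \eqref{eq2} becomes $y^n=Q(u)$ with $Q\in\Q[z]$. As $m$ has degree $1$ in $u$, Lemma~\ref{poly}(i) shows that $Z^n-Q(z)$ has no root in $\C[z]$. So all its irreducible factors have degree at least $2$ in $Z$, and the first paragraph applies to the points $(u,y)$.
\end{proof}

\begin{proposition}\label{medium}
In a family with $n\le C$, the members with $M^{1/2}\le x\le M^C$ involve $O_{C,\eps}(U^{1/2+9/(8D)}M^\eps)$ values of $u$.
\end{proposition}

\begin{proof}
Fix $\theta$ with $9/(4D)<\theta<1$, and put $\lambda=U^{-\theta}/8$. The members lie in $O(U^\theta\log M)$ regions
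\[ u_0\le u\le u_0(1+\lambda),\qquad X\le x\le2X, \]
with $u_0\in[U,2U]$ and $M^{1/2}\le X\le M^C$. Fix one region and put $\Delta=\log X$. Let the integer $k$ be large in terms of $\theta$, and let $M$ be large in terms of $k$ and $C$. With $z=u_0(1+t)$, consider
\[ G(t,\xi)=\sum_{0\le i\le2k\Delta/L}\ \sum_{j=0}^k\ \sum_{\nu=0}^{D-1}\alpha_{ij\nu}\,z^i\xi^jR(z)^{\nu/n}\,\Phi\big(\xi,\xi/a(z)\big)^{\nu/n}, \]
where $|\alpha_{ij\nu}|\le E_{ij\nu}=X^{2k}U^{-i}$. The range of $i$ is bounded in terms of $k$ and $C$. By \eqref{sizes} and \eqref{den}, there is an absolute constant $\sigma\in\Z$ such that $|G|\le X^{2k+\sigma}$ for $|t|\le1/2$, $|\xi|\le1/8$, and such that $\den(\zeta)^n\le X^\sigma$ for members in the region.

Write $G=\sum G_{hv}t^h\xi^v$. By Cauchy's inequalities, the real linear form $X^{k+\sigma+1}(4\lambda)^h(2/X)^vG_{hv}$ is bounded by
\[ \Gamma_{hv}=X^{3k+2\sigma+1}U^{-\theta h}(16/X)^v. \]
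Since $L\le3\Delta$, \eqref{sum} gives
\[ \sum_{\Gamma_{hv}>1}\log(3\Gamma_{hv})\le\frac{\Delta^2}{2\theta L}\sum_{v\ge0}(3k+O(1)-v)_+^2=\frac{\Delta^2}{2\theta L}\big(9k^3+O(k^2)\big), \]
with absolute constants. It also gives $\sum\log E_{ij\nu}\ge4Dk^3\Delta^2/(2L)$. As $4D\theta>9$, Lemma~\ref{box} applies for large $k$, and we let $\alpha\ne0$ be the vector it provides.

For a member in the region, take $z=u$ and $\xi=1/x$. Summing the power series gives
\[ \Big|\sum\alpha_{ij\nu}u^ix^{-j}\zeta^\nu\Big|\le3X^{-k-\sigma-1}. \]
The sum is a rational number with denominator at most $(2X)^kX^\sigma$, so it is zero.

The polynomial
\[ Y^n-\kappa z^{3e}(Z+1)\big(a(z)(Z-1)+3\big)Z^{-2} \]
vanishes at $(z,Z,Y)=(u,x,\zeta)$. It is irreducible over $\Q(z,Z)$, by Eisenstein's criterion at $Z+1$. As $D\le n$, its resultant in $Y$ with $\sum\alpha_{ij\nu}z^iZ^{-j}Y^\nu$ is non-zero. Clearing denominators, we obtain a non-zero $F\in\Z[z,Z]$ that vanishes at every member in the region. It has degree $O_{k,C}(1)$ and coefficients of size $M^{O_{k,C}(1)}$. By Lemma~\ref{curve}, the region accounts for $O((\lambda U)^{1/2}M^\eps)$ values of $u$. The total is $O(U^{(1+\theta)/2}M^{2\eps})$, and we take $\theta$ close to $9/(4D)$.
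\end{proof}

\section{The Wronskian Method}

The degree of the curve in Section 4 grows with $\log x/\log M$, so that argument gives nothing for very large $x$. Instead we regard the two arguments of $\Phi$ as independent of $u$. We may then differentiate with respect to $u$ without raising the power of $x$ in the denominators. The points $(1/x,1/(ax))$ might lie on a curve of small degree, and the first lemma allows for this.

\begin{lemma}\label{points}
Let $k,s_0$ be positive integers, and put $s=k(k^2+s_0)+s_0$ and $K=2k+9$. Given $s$ distinct points of $\Q^2$, there are a subset $S$ and a non-empty set $\mathcal M$ of monomials in $\xi,\eta$ of degree at most $k$ with the following properties.
\begin{enumerate}
\item[(i)] Each non-trivial rational linear combination of $\mathcal M$ is non-zero at $s_0$ or more points of $S$.
\item[(ii)] If $V_v\subset\mathbb R^S$ consists of the restrictions of real polynomials of degree at most $v$, then, with an absolute implied constant,
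\[ \sum_{v=0}^K(K-v)\dim V_v\le\big(\tfrac43k^2+O(k)\big)\#\mathcal M. \]
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that no irreducible polynomial over $\Q$ of degree at most $k$ vanishes at $k^2+s_0$ of the points. Take all the points and all the monomials. Then (i) holds by the choice of $s$. Also $\dim V_v\le\binom{v+2}2$, so the sum in (ii) is at most $\frac23k^4+O(k^3)$, while $\#\mathcal M\ge k^2/2$.

Otherwise let $F$ be such a polynomial, of degree $g\le k$, and let $S$ consist of $k^2+s_0$ of the points at which it vanishes. Let $\mathcal M$ be a monomial basis for the polynomials of degree at most $k$ modulo multiples of $F$. Then (i) follows from B\'ezout's theorem. We have
\[ \dim V_v\le H(v):=\binom{v+2}2-\binom{v-g+2}2=\frac{v^2-(v-g)_+^2}2+O(g), \]
where the second binomial coefficient is omitted if $v<g$. Comparison with an integral bounds the sum in (ii) by
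\[ \frac{(2k)^4-(2k-g)^4}{24}+O(gk^2)\le\frac23k^2\big(k^2-(k-g)^2\big)+O(gk^2), \]
since $(2k-g)^2\ge4k(k-g)$. Finally, $\#\mathcal M=H(k)\ge\frac12(k^2-(k-g)^2)\ge gk/2$.
\end{proof}

\begin{lemma}\label{wronsk}
Let $\mathcal F$ be a complex vector space spanned by at most $J$ functions of the form $p(z)R(z)^{\nu/n}$, with $\nu\in\Z$ and $p$ a polynomial of degree at most $d$. Suppose that at each of $s_0$ distinct positive real numbers, some non-zero element of $\mathcal F$ vanishes to order at least $\mu$. Then $s_0(\mu-J)\le J(d+J)$.
\end{lemma}

\begin{proof}
Choose a basis of $\mathcal F$ among the given functions. Put $Q(z)=za(z)$, so that $QR'/R$ is a polynomial of degree at most $1$. By induction, the $\tau$th derivative of $pR^{\nu/n}$ is $p_\tau Q^{-\tau}R^{\nu/n}$, with $p_\tau$ a polynomial of degree at most $d+\tau$. So the Wronskian of the basis is a non-zero polynomial of degree at most $J(d+J)$, times a function with no zeros in $\operatorname{Re}z>0$. Any non-zero element of $\mathcal F$ is part of a basis, and changing the basis multiplies the Wronskian by a non-zero constant. Hence the Wronskian vanishes to order at least $\mu-J$ at each of the $s_0$ points.
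\end{proof}

We can now prove the gap principle.

\begin{proposition}\label{gap}
Let $D\in\{3,4\}$ and $8/(3D)<\theta<1$. There are constants $k,s,C$ such that the following holds for large $M$. Take any family with $\min(n,4)=D$, any $u_0\in[U,2U]$ and any $X\ge M^C$, and put $\lambda=U^{-\theta}/8$. Then the members with
\[ u_0\le u\le u_0(1+\lambda),\qquad X\le x\le X^{1+1/k} \]
involve fewer than $s$ values of $u$.
\end{proposition}

\begin{proof}
Choose an integer $k\ge8$, large in terms of $D$ and $\theta$. Put $J=4\binom{k+2}2$ and $s_0=30kJ$, and take $s$ from Lemma~\ref{points}. Then let $C$, and finally $M$, be sufficiently large. Put
\[ \Delta=\log X,\qquad d=\lfloor k\Delta/L\rfloor,\qquad \mu=\lceil\Delta/(3\log M)\rceil. \]
Since $L\ge\frac14\log M$, we have $d\le12k\mu$. Also $\mu\ge C/3\ge2J$.

Suppose there are $s$ such members with distinct values of $u$. The points $P=(1/x,1/(ax))$ are distinct, because $P$ determines $a$. Apply Lemma~\ref{points} to them to obtain $S$ and $\mathcal M$.

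\medskip\noindent\emph{Step 1: the auxiliary functions.} With $z=u_0(1+t)$, consider
\[ G(t,\xi,\eta)=\sum_{i=0}^d\ \sum_{\phi\in\mathcal M}\ \sum_{\nu=0}^{D-1}\alpha_{i\phi\nu}\,z^i\phi(\xi,\eta)R(z)^{\nu/n}\,\Phi(\xi,\eta)^{\nu/n}, \]
where $|\alpha_{i\phi\nu}|\le E_{i\phi\nu}=X^kU^{-i}$. For $|t|\le1/2$ and $|\xi|,|\eta|\le1/8$, \eqref{sizes} gives
\[ |G|\le J(d+1)3^dM^{O(1)}X^k\le X^{k+1}, \]
since $(d+1)3^d\le6^d\le X^{2k/L}$. Write $G=\sum_hG_h(\xi,\eta)t^h$. By Cauchy's inequalities, the homogeneous part of degree $v$ of $G_h$ is bounded on $S$ by $2^hX^{k+1}(8/X)^v$.

Choose an orthonormal basis $(\psi_j)$ of $\mathbb R^S$ that contains a basis of every $V_v$. Let $v_j<s$ be the least $v$ with $\psi_j\in V_v$. Then $\psi_j$ is orthogonal to all polynomials of degree less than $v_j$. Regarding $G_h$ as an element of $\mathbb R^S$, we obtain
\[ |\langle G_h,\psi_j\rangle|\le2\sqrt s\,2^hX^{k+1}(8/X)^{v_j}\le2^hX^{k+2-v_j}. \]
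So the real linear form $X^{k+5}(4\lambda)^h\langle G_h,\psi_j\rangle$ is bounded by $\Gamma_{hj}=X^{2k+7-v_j}U^{-\theta h}$. Using \eqref{sum}, the inequality $\theta L\le\Delta$, and Lemma~\ref{points}(ii), we find
\begin{align*}
\sum_{\Gamma_{hj}>1}\log(3\Gamma_{hj})&\le\frac{\Delta^2}{2\theta L}\sum_j(K-v_j)_+^2\le\frac{\Delta^2}{\theta L}\sum_{v=0}^K(K-v)\dim V_v\\
&\le\frac{\Delta^2}{2\theta L}\Big(\frac83k^2+O(k)\Big)\#\mathcal M.
\end{align*}
On the other hand, $\sum\log E_{i\phi\nu}\ge Dk^2\Delta^2\#\mathcal M/(2L)$. As $D\theta>8/3$, Lemma~\ref{box} applies for large $k$. It provides an integer vector $\alpha\ne0$ for which
\[ |G_h(P)|\le\sqrt s\,X^{-k-5}(4\lambda)^{-h}\qquad(h\ge0,\ P\in S). \]

For $P\in S$ put $f_P(z)=G(z/u_0-1,P)$. Then $|f_P(z)|\le2\sqrt s\,X^{-k-5}$ on the disc $|z-u_0|\le2\lambda u_0$. Let $(u,x)$ be the member corresponding to $P$. Since $\lambda u_0\ge1$, this disc contains the unit disc about $u$. So every Taylor coefficient of $f_P$ at $u$ has absolute value at most $2\sqrt s\,X^{-k-5}$.

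\medskip\noindent\emph{Step 2: vanishing to high order.} By \eqref{zeta},
\[ f_P(u+z)=\sum\alpha_{i\phi\nu}\,(u+z)^i\phi(P)\,\zeta^\nu\Big(1+\frac zu\Big)^{3e\nu/n}\Big(1+\frac{rz}{6a}\Big)^{\nu/n}. \]
For any integer $j$, the number $n^{2\tau}\binom{j/n}\tau$ is an integer. Hence the coefficient of $z^\tau$ is rational, with denominator dividing $(ax)^k\den(\zeta)^n(6n^2au)^\tau$. If $\tau<\mu$, then $(6n^2au)^\tau\le M^{3\tau}\le X$. By \eqref{den}, the denominator is then at most
\[ M^{k+O(1)}x^{k+2}X\le M^{k+O(1)}X^{k+4+2/k}<\frac{X^{k+5}}{2\sqrt s}. \]
So the coefficient is zero, and $f_P$ vanishes at $u$ to order at least $\mu$.

\medskip\noindent\emph{Step 3: the contradiction.} Choose $i,\nu$ for which the $\alpha_{i\phi\nu}$, $\phi\in\mathcal M$, are not all zero. By Lemma~\ref{points}(i), $\sum_\phi\alpha_{i\phi\nu}\phi(P)\ne0$ for at least $s_0$ points $P\in S$. Since $R$ has a simple zero at $-18/r$, the functions $R^{\nu/n}$ with $0\le\nu<n$ are linearly independent over $\C(z)$. So $f_P\ne0$ for these $P$.

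All the $f_P$ lie in the span of the functions $\big(\sum_i\alpha_{i\phi\nu}z^i\big)R(z)^{\nu/n}$, of which there are at most $J$. Lemma~\ref{wronsk} gives
\[ 15kJ\mu\le s_0(\mu-J)\le J(d+J)\le13kJ\mu, \]
which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
It suffices to count the solutions with $M/2<m\le M$. Apply Proposition~\ref{gap} with $\theta=8/(3D)+\eps$, taking $C\ge1$ large enough for both values of $D$.

If $x\le M^{1/2}$, or if $x\le M^C$ and $n\ge6C+2$, then $y\le M^{5/6}$. By Lemma~\ref{small} there are $O(M^{5/6+\eps})$ such solutions.

Consider the remaining solutions in one family. Those with $x\le M^C$ are covered by Proposition~\ref{medium}, with $6C+2$ in place of $C$. By Proposition~\ref{bounds}, those with $x>M^C$ lie in $O((\log M)^6)$ ranges $X\le x\le X^{1+1/k}$. By Proposition~\ref{gap}, each range accounts for $O(U^\theta)$ values of $u$. Each $u$ determines $m$, and so occurs in $O(M^\eps)$ solutions. After rescaling $\eps$, the family contributes
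\[ O\big((U^{8/(3D)}+U^{1/2+9/(8D)})M^\eps\big) \]
solutions. This is $O(U^{8/9}M^\eps)$ if $n=3$, and $O(U^{25/32}M^\eps)$ if $n\ge4$, uniformly in $n$.

Lemma~\ref{families} now gives $N_3(M)\ll M^{8/9+\eps}$. Each of the $O((\log M)^2)$ exponents $n\ge4$ contributes
\[ \ll\sum_U\frac MU\,U^{25/32}M^{2\eps}\ll M^{89/96+2\eps} \]
further solutions, where $U$ runs over powers of $2$ with $U\ge M^{1/3}/2$. Since $89/96<13/14$, the theorem follows.
\end{proof}

\section{The Asymptotic Formula}

We fix $n\ge3$, and allow implied constants to depend on it. We write $T=\binom{x+1}2$ and $V=\binom{x+1}3$. The first lemma is unconditional.

\begin{lemma}\label{fixedx}
The series $\mathfrak S_n$ converges. The number of solutions with exponent $n$, a given $x\ge2$, and $m\le M$ is
\[ \delta_n(x)V^{1/n}\big(M^{1/n}+O(1)\big)+O_\eps(x^\eps). \]
\end{lemma}

\begin{proof}
We must count the positive $y$ with $y^n\equiv T\pmod V$ and $T<y^n\le T+(M-2)V$. The inequalities define an interval of length $V^{1/n}(M^{1/n}+O(1))$. Let $q^j\parallel V$. If $q^j\mid T$, the congruence modulo $q^j$ defines one class modulo a power of $q$. Otherwise it determines $\ord_qy$, and makes the unit part of $y$ an $n$th root of a given unit. This leaves at most $2n$ classes modulo a power of $q$. So the admissible $y$ form $O(x^\eps)$ residue classes, and the formula follows.

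Let $x^*$ be the least positive integer whose $n$th power is divisible by $x$. The congruence implies $x^*(x+1)^*\mid6y$ and $6y^n\equiv6\pmod{x-1}$. Hence $\delta_n(x)\ll x^{\eps-1}/(x^*(x+1)^*)$, and
\[ \delta_n(x)V^{1/n}\ll x^\eps\big((x^*)^{-2}+((x+1)^*)^{-2}\big). \]
For $\eps<1/n$ the series $\sum x^\eps(x^*)^{-2}$ converges, as its Euler factor at $q$ is $1+O(q^{n\eps-2})$.
\end{proof}

We call a solution \emph{special} if $n=3$ and it satisfies one of the relations \eqref{three}.

\begin{lemma}\label{vojta}
Assume Hypothesis V, and let $\delta>0$. All but $o(M^{1/n})$ of the solutions with exponent $n$ and $m\le M$ are special or have $x\le M^{1/(2n-3)+\delta}$.
\end{lemma}

\begin{proof}
A solution has $x-1\mid w-3$ and $\rad(x(x+1)w)\le6y$. So if $F_\eps(x,w)\ne0$, then
\begin{equation}\label{V} x^2\ll(Mx^2)^\eps y\le(Mx^2)^\eps(Mx^3)^{1/n}. \end{equation}
For small $\eps$ and large $M$, this gives the required bound on $x$.

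The other solutions lie on finitely many irreducible curves in $(m,x,y)$-space. We may ignore curves with $x$ constant, and curves containing finitely many solutions. By Proposition~\ref{bounds}, the latter include those with $m$ constant. On each remaining curve $x,y\ll m^{O(1)}$. By Siegel's theorem \cite[Chapter~7]{Serre}, the curve has genus $0$ and at most two places at infinity.

If there are two such places, the curve carries a non-constant unit defined over a field of degree at most $2$. Its values at integer points lie in finitely many cosets of the unit group of that field. So there are $O(\log M)$ solutions with $m\le M$.

If there is one such place, the curve has a birational parametrisation by polynomials in $\Q[\tau]$. With finitely many exceptions, its integer points come from rational $\tau$ of bounded denominator. So there are $O(M^{1/\deg m})$ solutions. By Lemma~\ref{poly}(i), this is $o(M^{1/n})$ unless $n=\deg m=3$. In that case Lemma~\ref{poly}(ii) shows that the solutions are special, because $9x\in\{3b-2b^2,-4b^2\}$ is impossible for $x\ge2$.
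\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
If $n\ge4$ then $1/(2n-3)<1/n$, and Lemmas~\ref{fixedx} and \ref{vojta} give $N_n(M)\sim\mathfrak S_nM^{1/n}$.

Let $n=3$. Solving \eqref{three} for $a=(w-3)/(x-1)$, we find that the special solutions are given by
\begin{align*}
&y=T, && a=\tfrac32(x+2)(T+1), && x\not\equiv3\pmod4;\\
&x=v^3,\quad y=v(x+1)/2, && a=\tfrac34(v^3+3), && v\equiv1\pmod4;\\
&x=2v^3-1,\quad y=vx, && a=6v^3,
\end{align*}
with $x\ge2$ and $v$ an integer. These three sets are disjoint. Together they contain
\[ \Big(\tfrac34(4/3)^{1/3}+\tfrac14(4/3)^{1/3}+6^{-1/3}+o(1)\Big)M^{1/3} \]
solutions with $m\le M$. Put $Z_0=M^{19/60}$ and $Z_1=M^{1/3+1/100}$. By Lemma~\ref{fixedx}, there are $(\mathfrak S_3+o(1))M^{1/3}$ solutions with $x\le Z_0$, and at most $3Z_0$ of them are special. By Lemma~\ref{vojta}, it remains to show that $o(M^{1/3})$ non-special solutions have $Z_0<x\le Z_1$.

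There are $O(Z_1M^{-1/60})$ values of $x$ in this range for which $x$ or $x+1$ has a square divisor exceeding $M^{1/30}$. By Lemma~\ref{fixedx}, they contribute $o(M^{1/3})$ solutions. For any other $x$ in the range, write $y/T=p/q$ in lowest terms. Every prime factor of $x(x+1)$ other than $2$ and $3$ divides $y$, so
\[ q\ll\frac{x(x+1)}{\rad(x(x+1))}\le M^{1/15},\qquad p\ll q\,\frac{M^{1/3}}x\ll M^{1/12}. \]
Equation \eqref{eq2} reads $3(2T)^2p^3=4wq^3$. Modulo $x-1$ we have $2T\equiv2$ and $w\equiv3$, so $x-1$ divides $12(p^3-q^3)$. This number is $O(M^{1/4})$, while $x>Z_0$. Hence $p=q$, and the solution is special. This proves the formula for $N_3(M)$.

Finally, we let $n$ vary and take $\eps=1/4$ in Hypothesis V. If $F_\eps(x,w)\ne0$, then \eqref{V} gives $x\ll M^{7/6}$, uniformly in $n$. If $F_\eps(x,w)=0$, then $x\ll M^{O(1)}$, apart from finitely many $m$, and hence finitely many solutions. So there is a constant $C$ such that $x\le M^C$ for all solutions with $m\le M$. Those with $n\ge12C+4$ have $y\le M^{1/4}$, and by Lemma~\ref{small} they number $O(M^{3/10})$. The finitely many other exponents $n\ge4$ contribute $O(M^{1/4})$. Thus $N(M)\sim N_3(M)$.
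\end{proof}

\end{document}
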